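# Graphs without clique immersions, by counting cut edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins and Heenehan proved that for every $d\ge 8$ there are infinitely many graphs of minimum degree $d-1$ with no immersion of $K_d$. Their graphs have chromatic number $d-3$ or $d-2$ and edge-connectivity up to $d-2$. We give a short proof whose only fact about immersions is that a cut separating $j$ corners from the other $d-j$ has at least $j(d-j)$ edges. One construction covers all $d\ge8$ and has the optimal edge-connectivity $d-1$. The same count shows that minimum degree $d$ does not always force an immersion of $K_d$, which answers a question of Dvořák and Yepremyan.

## 1. Introduction

Graphs are finite and simple. A *$K_d$-immersion* consists of $d$ distinct vertices, called *corners*, and pairwise edge-disjoint paths, one joining each pair of corners. The paths may pass through other corners. Let $f(d)$ be the least integer such that every graph of minimum degree at least $f(d)$ has a $K_d$-immersion.

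### Known results

Lescure and Meyniel [6] and DeVos, Kawarabayashi, Mohar and Okamura [3] showed that $f(d)=d-1$ for $d\le7$. Seymour found an example showing $f(10)\ge10$, and DeVos et al. [2] generalised it to show $f(d)\ge d$ for $d=10$ and $d\ge12$. Collins and Heenehan settled the remaining values and found infinite families.

**Theorem (Collins and Heenehan [1]).** *For every $d\ge8$ there are infinitely many graphs with minimum degree $d-1$, chromatic number $d-2$ and no $K_d$-immersion. They can be taken $(d-2)$-edge-connected for $d\ge9$, and $5$-edge-connected for $d=8$. For $d\ge10$ there are also $3$-edge-connected examples with chromatic number $d-3$.*

I know of no other proof of this theorem, and of no earlier lower bound better than $f(d)\ge d$. The best upper bound I know is $f(d)\le7d+7$, due to Gauthier, Le and Wollan [5]. Dvořák and Yepremyan [4] asked whether $f(d)\le d$ for all $d$; see also [7, Question 4.2].

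### What is new

The main contribution is a simpler proof of the Collins–Heenehan theorem, in the following stronger form.

**Theorem 1.** *For every $d\ge8$ there are infinitely many $(d-1)$-edge-connected graphs with minimum degree $d-1$, chromatic number $d-2$ and no $K_d$-immersion.*

This edge-connectivity is optimal, since it equals the minimum degree. Collins and Heenehan note that exceeding $d-2$ would need a different approach from theirs [1, Section 6]. Small modifications give the rest of their theorem, and a little more.

**Corollary 2.** *Let $d\ge8$. For each of the following conditions, infinitely many graphs with minimum degree $d-1$ and no $K_d$-immersion satisfy it:*

- *(a) chromatic number $d-3$ and edge-connectivity at least $d-2$, provided $d\ge10$;*
- *(b) chromatic number $d-2$ and edge-connectivity exactly $k$, for any given $1\le k\le d-2$;*
- *(c) chromatic number $d-1$ and edge-connectivity $d-2$.*

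The method also answers the question of Dvořák and Yepremyan in the negative.

**Theorem 3.** *For every integer $p\ge1$ there is a $(34p-1)$-regular graph with no $K_{33p}$-immersion. Hence $f(d)\ge34\lfloor d/33\rfloor$.*

### Comparison with the earlier proof

The proof in [1] attaches small graphs, called pods, to a ring of cliques, and uses cuts to force all corners into one pod. It then analyses how paths could be routed in that pod:

1. Paths leaving the pod are modelled by an added matching.
2. The immersion is normalised by a rerouting lemma from [2].
3. Corners are shown not to be interior vertices of paths.
4. A case analysis on the remaining vertex gives a contradiction.

High edge-connectivity requires several further families of pods, a parity distinction and a separate argument for $d=10$.

We keep two ideas from [1]: our block is a variant of their pod "$K_9$ minus three disjoint two-edge paths", and we also count edges around a ring. The new step is to apply the cut count to three overlapping sets *inside* a block. This replaces the whole routing analysis, and no special cases remain. The proofs below use no outside results.

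## 2. Proof of Theorem 1

Write $\partial(Y)$ for the number of edges with exactly one end in the vertex set $Y$. If $Y$ contains exactly $j$ corners of a $K_d$-immersion, then $j(d-j)$ edge-disjoint paths leave $Y$, so

$$\partial(Y)\ge j(d-j).\tag{1}$$

Since $j(d-j)\ge2(d-2)$ for $2\le j\le d-2$, this gives:

$$\text{if }\partial(Y)<2(d-2)\text{ and }Y\text{ contains two corners, then it contains at least }d-1.\tag{2}$$

**Construction.** Fix integers $n\ge3$ and $m$ with $2\le m\le(d-2)/3$. Such an $m$ exists because $d\ge8$.

A *block* consists of a clique $B$ on $d-2$ vertices and three further, pairwise nonadjacent vertices $c_1,c_2,c_3$, called *ports*. Choose disjoint $m$-element sets $A_1,A_2,A_3\subseteq B$, and join $c_i$ to every vertex of $B\setminus A_i$.

Let $Q=K_m\,\square\,C_n$. This graph consists of $n$ copies of $K_m$, called *layers*, in cyclic order, with corresponding vertices of consecutive layers joined. It is $(m+1)$-regular.

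To form $G$, take one block for each vertex of $Q$. For each edge of $Q$ and each $i\in\{1,2,3\}$, join the $i$-th ports of the two corresponding blocks.

Each port has degree $(d-2-m)+(m+1)=d-1$. Every other vertex has degree at least $(d-3)+2$. So $G$ has minimum degree $d-1$.

**No immersion.** Suppose $G$ has a $K_d$-immersion. For a block $X=B\cup\{c_1,c_2,c_3\}$ we have

$$
\begin{aligned}
\partial(X)&=3(m+1)\le d+1<2(d-2),\\
\partial(B\cup\{c_i\})&=2(d-2-m)+(m+1)=2(d-2)-(m-1)<2(d-2).
\end{aligned}\tag{3}
$$

Suppose $X$ contains two corners. By (2) it contains at least $d-1$, so $B$ contains at least $d-4\ge2$. By (2) again, all $d-1$ vertices of $B\cup\{c_i\}$ are corners, for each $i$. This gives $d+1$ corners, which is impossible. Hence *every block contains at most one corner*.

The blocks of one layer therefore contain at most $m$ corners in total. Collect the blocks of consecutive layers, one layer at a time, until their union $Y$ first contains $j\ge3$ corners. Then $j\le m+2\le d-3$, and

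$$\partial(Y)\le6m\le2(d-2)<3(d-3)\le j(d-j).$$

This contradicts (1).

**Chromatic number.** The clique $B$ needs $d-2$ colours. To see that these suffice, first colour the ports greedily so that two ports differ whenever they are adjacent or in the same block. Each port must avoid at most $m+3<3m\le d-2$ colours, so this is possible. Then colour each $B$ bijectively, putting the colour of $c_i$ on a vertex of $A_i$. Thus $\chi(G)=d-2$.

**Edge-connectivity.** Every cut of $Q$ has at least $m+1$ edges. Indeed, if it splits both a layer and one of the $m$ copies of $C_n$, it has at least $(m-1)+2$ edges. Otherwise it splits all the layers or all these cycles, and has at least $3(m-1)$ or $2m$ edges respectively.

Now suppose a minimum cut of $G$ has fewer than $d-1$ edges. Neither side is a single vertex. So every vertex has at least half of its neighbours on its own side, since otherwise moving it would give a smaller cut.

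The cut does not split any $B$. Having at least two vertices of $B$ on each side would cost at least $2(d-4)\ge d$ edges. A vertex separated from the rest of $B$ would have at least $d-3$ neighbours across the cut and at most $3$ on its own side.

Each port lies on the same side as its clique, because $d-2-m\ge2m>m+1$. So no block is split, and the cut has three times as many edges as some cut of $Q$. The edge-connectivity of $G$ is therefore at least

$$\min\{d-1,\ 3m+3\}.\tag{4}$$

For $m=\lfloor(d-2)/3\rfloor$ this equals $d-1$. Varying $n$ gives infinitely many graphs. ∎

## 3. Proof of Corollary 2

**(a)** Take $m=\lfloor d/3\rfloor-1\ge2$. Then $B$ has $1+(d\bmod3)$ vertices outside $A_1\cup A_2\cup A_3$, and we need two such vertices. If $3\mid d$, obtain a second one in every block by removing a vertex from $A_3$ and joining it to $c_3$. This raises each $\partial(B\cup\{c_i\})$ by at most one. Since $m\ge3$ in this case, the strict bounds in (3) still hold, and the argument of Section 2 still excludes a $K_d$-immersion.

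In each $B$, delete one edge between two vertices outside $A_1\cup A_2\cup A_3$. Both had degree $d$, so the minimum degree remains $d-1$. In the proof of (4), the two counts for $B$ become $2(d-4)-1\ge d-1$ and $d-4>3$, which still suffice. As $3m+3\ge d-2$, the graph is $(d-2)$-edge-connected.

The graph contains $K_{d-3}$. Since $m+3<3m\le d-3$, we can colour the ports as before using $d-3$ colours. In each $B$, put the colour of $c_i$ on a vertex of $A_i$, give the two ends of the deleted edge a common fourth colour, and use every other colour once. So the chromatic number is $d-3$.

**(b), (c)** Let $G$ be a graph from Theorem 1. Let $R=K_{k,k}$ for (b) and $R=K_{d-1}$ for (c). Identify each vertex of $R$ with one vertex of its own copy of $G$. The resulting graph has minimum degree $d-1$ and chromatic number $\max\{d-2,\chi(R)\}$. Its edge-connectivity equals that of $R$, since splitting a copy of $G$ costs at least $d-1$ edges.

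At most $d-2$ edges leave each copy of $G$. By (1), all corners of a $K_d$-immersion would therefore lie in one copy. That copy is attached at a single vertex, so it would contain all the paths too, contradicting the choice of $G$. ∎

## 4. Proof of Theorem 3

Take three disjoint cliques $B$, $B'$ and $C\cup C'$, where $C$ and $C'$ are disjoint and

$$|B|=|B'|=30p,\qquad |C|=|C'|=5p.$$

Partition $B$ into five sets $B_i$ of size $6p$, and $C$ into five sets $C_i$ of size $p$. Join every vertex of $C_i$ to all $24p$ vertices of $B\setminus B_i$. Join $C'$ to $B'$ in the same way.

Vertices of $B\cup B'$ have degree $(30p-1)+4p$, and vertices of $C\cup C'$ have degree $(10p-1)+24p$. So the graph is $(34p-1)$-regular.

Suppose it has a $K_{33p}$-immersion. By (1), any cut with at least $3p$ corners on each side has at least $3p\cdot30p=90p^2$ edges. Only $25p^2$ edges join $B\cup C$ to $B'\cup C'$. By symmetry, we may therefore assume that $B'\cup C'$ contains fewer than $3p$ corners.

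At least $3p$ corners lie outside $B$. So we can add $x\le3p$ corners from $C$ to $B'\cup C'$ to obtain a set $Y$ with exactly $3p$ corners. Counting the edges from $Y$ to $B$ and to $C\setminus Y$ gives

$$\partial(Y)=24px+(5p+x)(5p-x)=25p^2+x(24p-x)\le88p^2,$$

because $x(24p-x)$ is increasing for $0\le x\le3p$. This is less than $90p^2$, a contradiction.

Hence $f(33p)\ge34p$, and the bound for general $d$ follows because $f$ is nondecreasing. ∎

For $p=1$ this is a $33$-regular graph on $70$ vertices with no $K_{33}$-immersion.
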